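\documentclass[aps,amsmath,preprint,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amssymb}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\keV}{\,{\rm keV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\MPL}{M_{\rm PL}}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\mB}{m_{{\cal B}'}}

\begin{document}

\title{Neutral Dark Matter in a Visible Heavy QCD Axion Model\\ from a Long-Lived Right-Handed Neutrino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mirror copy of the Standard Model can make the QCD axion heavy and allow a decay constant in the TeV range. The dark matter candidates proposed for this model with a massless mirror photon are now in conflict either with cluster mergers or with the bound $\dN<0.107$. We show that the model has another candidate, which avoids both problems. Since the seesaw mechanism works only in the Standard Model sector, one small Yukawa coupling gives a long-lived Majorana neutrino there and a light, stable Dirac neutrino $\nu'$ in the mirror sector. The decay of the former dilutes the latter. We obtain $\Omega\propto m_{\nu'}^3/(v'^2T_R)$, where $v'$ is the mirror electroweak scale and $T_R$ is the temperature at the decay. For $f_a=10^3$--$10^4\GeV$, an axion mass above $1\GeV$ and $v'\simeq6\times10^6$--$2\times10^8\GeV$, the observed density is reproduced with $m_{\nu'}\gtrsim10\keV$. The same decay gives $\dN<0.03$, below the minimum of $0.054$ in the usual thermal history, and it reduces the darkly charged relics to at most a few percent of dark matter.
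\end{abstract}
\maketitle

\section{Introduction}

The Peccei-Quinn (PQ) solution of the strong $CP$ problem~\cite{PQ} does not require a light axion. If a $\mathbb Z_2$ symmetry relates the Standard Model to a mirror copy with larger mass scales, mirror QCD gives the axion a large mass and the two $\theta$ angles still vanish together~\cite{Rubakov}. In the model of Ref.~\cite{FHIY}, the decay constant $f_a$ can then be as low as a TeV. This makes the PQ sector accessible to experiments and much less sensitive to Planck suppressed operators.

Fukuda, Ibe and Yanagida~\cite{FIY} identified four thermal dark matter candidates in this model: the mirror electron $e'$, the charged mirror pion $\pi'^\pm$, a mirror neutron $n'$ near $100\TeV$, and a heavy mirror neutrino. Dunsky, Hall and Harigaya~\cite{DHH23} later studied $e'$ dark matter in detail. Recently, Fukuda and Harigaya~\cite{FH} found a WIMP candidate in a different mirror axion model, which has bifundamental fermions, a new chiral gauge force and $v'\gtrsim10^{13}\GeV$.

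Two developments disfavor the candidates of Refs.~\cite{FIY,DHH23} if the mirror photon $\gamma'$ is massless. First, darkly charged matter develops plasma instabilities in cluster mergers~\cite{Lasenby}. For the dominant component, simulations give $q/m<2\times10^{-14}\GeV^{-1}$~\cite{DG}, which $e'$ and $\pi'^\pm$ exceed by many orders of magnitude. Second, the excess of relativistic species is now limited to $\dN<0.107$ at 95\% C.L.~\cite{GH}. For $n'$ dark matter, Ref.~\cite{FIY} finds $\dN\simeq0.18$, and this candidate also needs $f_a$ above $10^4\GeV$. The heavy neutrino annihilating through $Z'$ needs such a light $e'$ that $\dN\gtrsim0.2$ (see Sec.~\ref{sec:DR}). One can escape by extending the model so that the mirror gauge bosons become massive~\cite{FIY}.

In this paper, we find a candidate that needs no such extension. The model already assumes that $B-L$ is broken while $B'-L'$ is not. A right-handed neutrino $N_1$ with a very small Yukawa coupling is therefore a long-lived Majorana particle, while its $\mathbb Z_2$ partner is half of a light Dirac neutrino $\nu'$. As we will see, $N_1$ dominates the universe and decays only into Standard Model particles. This dilutes $\nu'$ to the observed density and cools it. It also dilutes $\gamma'$ and all charged mirror relics. The resulting dark matter is neutral, its abundance is free of hadronic uncertainties, and $f_a$ can stay in the TeV range.

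The ingredients have a long history. Entropy production by decays was analyzed in Ref.~\cite{ST}. It has been applied to keV sterile neutrinos~\cite{dilution}, including Dirac ones~\cite{RT}. Warm mirror neutrinos were proposed in Ref.~\cite{BDM}. Late decays have been used to cool a twin sector~\cite{twin} and to dilute $e'$ dark matter~\cite{DHH19,DHH23}. What is new here is that the dark matter and the particle that dilutes it are $\mathbb Z_2$ partners, so that one coupling fixes both the dark matter mass and the lifetime. This also removes two known obstacles to diluted neutrino dark matter. Decays of the diluting particle into dark matter, which are strongly constrained~\cite{NZ22}, are blocked by $B'-L'$. Moreover, only one right-handed neutrino is taken out of the seesaw mechanism. In left-right and minimal $B-L$ models two are taken out, and the type-I seesaw cannot then explain the oscillation data~\cite{NZ23}.

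Section~\ref{sec:model} describes the model and our assumptions. In Sec.~\ref{sec:DM} we derive the abundance, the dark radiation and the charged fraction, and we collect the viable region. We conclude in Sec.~\ref{sec:concl}. Three appendices contain the entropy evolution, a high temperature completion and a check of late annihilations.

\section{The Visible Heavy Axion and the Neutrino Sector}
\label{sec:model}

We use the model of Refs.~\cite{FHIY,FIY} and denote mirror quantities by a prime. A $\mathbb Z_2$ even scalar $\phi$ with $\langle\phi\rangle=f_a/\sqrt2$ couples to extra quarks through
\begin{equation}
{\cal L}\supset g\,\phi\,(\psi_L\bar\psi_R+\psi_L'\bar\psi_R')+{\rm h.c.}
\end{equation}
The extra quarks have the charges of the down quarks and decay through a small mixing with them. The $\mathbb Z_2$ symmetry is softly broken, so that $v'\gg v=174\GeV$. Kinetic mixing between $\gamma$ and $\gamma'$ is taken to be negligible.

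The mirror QCD scale $\Lambda'$ can be raised by colored fields with $\mathbb Z_2$ breaking masses~\cite{FHIY}. We therefore treat the axion mass $M_a$ as a free parameter. Without such fields one has~\cite{DHH23}
\begin{equation}
\label{eq:minimal}
\Lambda'\simeq27\GeV\left(\frac{v'}{8\times10^7\GeV}\right)^{4/11},\qquad M_a\simeq0.6\,\frac{\Lambda'^2}{f_a}\ .
\end{equation}
The axion widths into gluons and into mirror photons are
\begin{equation}
\label{eq:widths}
\Gamma_{gg}\simeq\frac{\alpha_s^2M_a^3}{32\pi^3f_a^2}\ ,\qquad
\Gamma_{\gamma'}=\frac{\alpha'^2C^2M_a^3}{256\pi^3f_a^2}\ ,
\end{equation}
where $\alpha'\simeq1/128$, and $|C|\lesssim2$ unless $M_a$ is close to a mirror meson mass. We consider $f_a=10^3$--$10^4\GeV$ and $1\GeV\le M_a<f_a$. The PQ sector then keeps the two sectors at a common temperature until the axion disappears from the bath.

Each sector has three right-handed neutrinos, with
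\begin{equation}
\label{eq:Lnu}
{\cal L}\supset y_{\alpha i}\,(\ell_\alpha HN_i+\ell'_\alpha H'N_i')+\frac12\lambda_i\,(\Phi N_iN_i+\Phi'N_i'N_i')+{\rm h.c.}
\end{equation}
As in Refs.~\cite{FHIY,FIY}, $\langle\Phi\rangle=v_\Phi$ and $\langle\Phi'\rangle=0$. The $N_i$ thus have Majorana masses $M_i=\lambda_iv_\Phi$, whereas $B'-L'$ is unbroken and the mirror neutrinos have the Dirac mass matrix $y_{\alpha i}v'$.

We study the case in which the first column $\mathbf y_1$ of the Yukawa matrix is very small, $y\equiv|\mathbf y_1|\sim10^{-12}$, and $M_1\ll M_{2,3}$. This is technically natural, because $N_1$ and $N_1'$ acquire chiral symmetries as $y,\lambda_1\to0$. The states $N_{2,3}$ generate the observed neutrino masses.

We make two assumptions on the early universe:
\begin{itemize}
\item[(i)] $N_1$ and $N_1'$ were in thermal equilibrium, and they decoupled at a temperature $T_X\gg M_1,\,v'$.
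\item[(ii)] The two heavier mirror neutrinos decay while in equilibrium.
\end{itemize}
Appendix~\ref{app:UV} shows that both hold at the temperatures needed for thermal leptogenesis, if $v_\Phi\sim M_{2,3}\sim10^{13}\GeV$ and the sum $(B-L)+(B'-L')$ is gauged. The gauge boson has a mass of order $v_\Phi$ and plays no other role.

\section{Light Mirror Neutrino as Dark Matter}
\label{sec:DM}

\subsection{Mass and Stability}

Write the Yukawa matrix as $(\mathbf y_1,Y)$, where $Y$ is a $3\times2$ block, and let $\mathbf u$ be the unit vector with $\mathbf u^\dagger Y=0$. The modulus of the determinant is $|\mathbf u^\dagger\mathbf y_1|(\det Y^\dagger Y)^{1/2}$. The two large singular values are those of $Y$, up to corrections of order $y^2$. The lightest mirror neutrino $\nu'$ therefore has the mass
\begin{equation}
\label{eq:mass}
m_{\nu'}=\xi\,y\,v'\ ,\qquad \xi\equiv|\mathbf u^\dagger\mathbf y_1|/y\le1\ .
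\end{equation}
Generically $\xi$ is of order one. The running of $y$ between $v'$ and $M_1$ is an effect of a few percent, which we absorb in $\xi$.

The right-handed component of $\nu'$ is $N_1'$. Its left-handed component is the combination of doublets that does not couple to $Y$. The same combination is the lightest Standard Model neutrino, so the charged current couplings $U_\alpha$ of $\nu'$ are given by the corresponding column of the lepton mixing matrix.

Being the lightest particle with nonzero $B'-L'$, $\nu'$ is stable. It is neutral under $\gamma'$. The other stable mirror particles are $\gamma'$, $e'$ and the lightest baryon ${\cal B}'$, since $\pi'^\pm$ decays into $\nu'$ and a charged lepton.

The partner $N_1$ decays into $\ell H$ and $\bar\ell H^\dagger$ with the rate
\begin{equation}
\label{eq:Gamma}
\Gamma=\frac{y^2M_1}{8\pi}\equiv\sqrt{\frac{\pi^2g_R}{90}}\,\frac{T_R^2}{\MPL}\ .
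\end{equation}
The second equality defines $T_R$, with $g_R$ the number of degrees of freedom at $T_R$ and $\MPL=2.435\times10^{18}\GeV$. Corrections to $\Gamma$ are of order $m_h^2/M_1^2$. Because $B'-L'$ is conserved, $N_1$ can produce $\nu'$ only in pairs. This requires the exchange of a superheavy boson or a further factor of $y$ in the amplitude, and it is negligible.

Nucleosynthesis and the CMB require $T_{\rm RH}>5.96\MeV$, where $T_{\rm RH}$ is defined by $\Gamma=3H$~\cite{Barbieri}. In our convention this is $T_R>10.3\MeV$. We take $T_R=12\MeV$ as the reference value.\footnote{The bound of Ref.~\cite{Barbieri} is derived for electromagnetic decays. For hadronic decays, nucleosynthesis alone gives $T_{\rm RH}\gtrsim4$--$5\MeV$~\cite{Hasegawa}. A somewhat stronger combined bound would raise the smallest $M_a$ below in proportion. Throughout, $\dN$ denotes the mirror contribution only.}

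\subsection{Relic Density}

By assumption (i), $N_1$ and $N_1'$ decouple while relativistic, each with two states. Their yields relative to the entropy of the bath are equal,
\begin{equation}
Y_N=\frac{135\,\zeta(3)}{4\pi^4g_X}=\frac{0.4165}{g_X}\ .
\end{equation}
Here $g_X=2\,(106.75+10.5)+2+3.5=240$ counts the two sectors with their extra quarks, $\phi$ and $N_{2,3}'$.

The left-handed component of $\nu'$ stays in equilibrium longer through the mirror weak interaction. Scaling from ordinary neutrino decoupling, it decouples at
\begin{equation}
T_a\sim2\MeV\,(v'/v)^{4/3}\ ,
\end{equation}
which is above a TeV for $v'\ge6\times10^6\GeV$. Its yield is $0.4165/g_a$, where $g_a$ counts the bath at $T_a$. The number of $\nu'$ and $\bar\nu'$ per $N_1$ is thus
\begin{equation}
\label{eq:R}
R=1+\frac{g_X}{g_a}\ ,\qquad 2\le R<3.2\ .
\end{equation}
The range follows from $112\le g_a\le240$, so it does not depend on the details of the decoupling.\footnote{Colored fields added to raise $\Lambda'$ increase $g_X$. They affect Eq.~(\ref{eq:Omega}) only through $R$. The numbers we quote are for $g_X=240$.}

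After $N_1$ becomes nonrelativistic, it dominates the universe below $T_{\rm eq}=4M_1Y_N/3$. When it has decayed, the entropy per initial $N_1$ particle is $1.42\,M_1/T_R$ (Appendix~\ref{app:entropy}). The total entropy has then grown by the factor
\begin{equation}
\label{eq:D}
D=1.42\,\frac{Y_NM_1}{T_R}\ ,\qquad T_{\rm eq}=0.94\,D\,T_R\ .
\end{equation}
The new entropy appears only at $T\lesssim4T_R\ll T_a$. Weak interactions at that time add a yield of at most order $(4T_R/T_a)^3\lesssim10^{-13}$, which is negligible. Hence
\begin{equation}
\label{eq:rhos}
\frac{\rho_{\nu'}}{s}=\frac{R\,Y_N\,m_{\nu'}}{D}=\frac{R\,m_{\nu'}T_R}{1.42\,M_1}\ .
\end{equation}
Any other entropy release between $T_a$ and the decay, for example at a phase transition, dilutes $N_1$ and $\nu'$ equally and drops out of the last expression.

We now use the $\mathbb Z_2$ relation. Equation~(\ref{eq:Gamma}) gives $M_1$ in terms of $y$ and $T_R$, and Eq.~(\ref{eq:mass}) gives $y=m_{\nu'}/(\xi v')$. Substituting into Eq.~(\ref{eq:rhos}), we find
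\begin{equation}
\frac{\rho_{\nu'}}{s}=\frac{R}{1.42\times8\pi}\sqrt{\frac{90}{\pi^2g_R}}\;\frac{m_{\nu'}^3\MPL}{\xi^2v'^2\,T_R}\ .
\end{equation}
Since $\Omega h^2=0.12$ corresponds to $\rho/s=4.37\times10^{-10}\GeV$, this is
\begin{equation}
\label{eq:Omega}
\Omega_{\nu'}h^2=0.12\left(\frac{R}{2.5}\right)\left(\frac{m_{\nu'}}{69\keV}\right)^3\left(\frac{10^8\GeV}{\xi v'}\right)^2\left(\frac{12\MeV}{T_R}\right)\left(\frac{10.75}{g_R}\right)^{1/2}.
\end{equation}
The range in Eq.~(\ref{eq:R}) changes the required mass by only $\pm8\%$. At the observed density, Eq.~(\ref{eq:rhos}) also gives
\begin{equation}
\label{eq:DM1}
D=9.9\left(\frac{R}{2.5}\right)\frac{m_{\nu'}}{\rm keV}\ ,\qquad
M_1=48\GeV\left(\frac{R}{2.5}\right)\left(\frac{T_R}{12\MeV}\right)\frac{m_{\nu'}}{\rm keV}\ .
\end{equation}

The dark matter consists of two Fermi-Dirac populations with two states each. A population that carries a fraction $r$ of the density has $T^3\propto r/m_{\nu'}$, so its velocity scales as $r^{1/3}m_{\nu'}^{-4/3}$. This equals the velocity of a standard thermal relic of mass $r^{-1/4}m_{\nu'}$, which is larger than $m_{\nu'}$. The limit $m_{\rm WDM}>9.7\keV$ from strong lensing and satellite galaxies~\cite{Nadler} is therefore satisfied if
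\begin{equation}
\label{eq:warm}
m_{\nu'}\ge10\keV\ .
\end{equation}
At $T_R=12\MeV$, this holds for $\xi v'\gtrsim6\times10^6\GeV$. It implies $D\ge79$ for every $R$ in Eq.~(\ref{eq:R}).

\subsection{Dark Radiation}
\label{sec:DR}

Let $S'$ be the comoving entropy of the mirror bath after it loses contact with the Standard Model, and let $S_f$ be the final Standard Model entropy. All of $S'$ ends up in $\gamma'$, so that $(T'/T)^3=(3.91/2)\,S'/S_f$ at late times. Thus
\begin{equation}
\label{eq:Neff}
\dN=\frac87\left(\frac{11}{4}\right)^{4/3}\left(\frac{T'}{T}\right)^4=10.8\left(\frac{S'}{S_f}\right)^{4/3}.
\end{equation}
Without entropy production, $S'/S_f\ge2/106.75$ and $\dN\ge0.054$. If $e'$ is still relativistic when contact is lost, then $S'/S_f\ge5.5/106.75$ and $\dN\ge0.2$. The heavy neutrino of Ref.~\cite{FIY} needs $v'/v\lesssim100$ for a perturbative Yukawa coupling, and hence $m_{e'}\lesssim50\MeV$. Contact is then lost either while $e'$ is relativistic or below the QCD transition, and $\dN\gtrsim0.2$ in both cases.

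To benefit from the decay of $N_1$, the axion must stop transferring heat before most of the entropy is produced. We first show that the transfer is negligible below $T_D\equiv M_a/40$. Since $\Gamma_{gg}\gg H$, the axion has its equilibrium density. It heats the mirror bath at a rate of at most
\begin{equation}
Q=\Gamma_{\gamma'}M_a\left(\frac{M_aT}{2\pi}\right)^{3/2}e^{-z}\ ,\qquad z=\frac{M_a}{T}\ .
\end{equation}
The expansion rate is at least that due to the radiation density $\rho_r$, for which $g_*\ge10.75$. The temperature falls at least as fast as the $-3/8$ power of the scale factor, and the comoving radiation energy does not decrease. The energy fraction transferred below $T_D$ is therefore bounded by
\begin{equation}
\int\frac{Q\,dt}{\rho_r}\le\frac83\,\frac{0.583}{10.75^{3/2}}\,K\int_{40}^\infty z^{7/2}e^{-z}dz=8\times10^{-14}K\ ,\qquad K\equiv\frac{\Gamma_{\gamma'}\MPL}{M_a^2}\ .
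\end{equation}
Equation~(\ref{eq:widths}) gives $K<10^8$ in our range, so the contribution to $\dN$ is below $10^{-4}$.\footnote{Off-shell axion exchange decouples earlier~\cite{FHIY}. Axions made in the decay cascade of $N_1$ have a branching ratio $\alpha'^2C^2/(8\alpha_s^2)\lesssim3\times10^{-3}$ into $\gamma'$. Even if they carried one percent of the decay energy, they would add only about $2\times10^{-4}$ to $\dN$. Mirror glueballs decay promptly into axions for our values of $f_a$~\cite{DHH23}.}

Contact is thus lost at some temperature $T\ge T_D$. At that time the mirror sector holds at most half of the total entropy $S(T)$, because it has no more light degrees of freedom than the Standard Model sector. In Appendix~\ref{app:entropy} we show that, for $T\ge2T_R$,
\begin{equation}
\label{eq:Sbound}
\frac{S(T)}{S_f}\le\max\left\{\frac{1.7}{D}\,,\ 0.6\left(\frac{T_R}{T}\right)^5\right\}.
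\end{equation}
Combining this with Eq.~(\ref{eq:Neff}), we obtain for $T_R\le M_a/80$
\begin{equation}
\label{eq:Neffbound}
\dN\le10.8\left[\max\left\{\frac{0.85}{D}\,,\ 0.3\left(\frac{40\,T_R}{M_a}\right)^5\right\}\right]^{4/3}\le0.026\ .
\end{equation}
The last step uses $D\ge79$. The dilution needed to make $\nu'$ cold enough is therefore sufficient to remove the dark radiation problem. For $T_R=12\MeV$, the only condition on the axion is $M_a\gtrsim1\GeV$.

\subsection{Darkly Charged Relics}

A charged component is allowed if it is subdominant. Studies of the Bullet Cluster tolerate a dark plasma fraction of about $25\%$~\cite{plasma}.

In the usual thermal history, the $e'$ density in units of the dark matter density is~\cite{DHH23}
\begin{equation}
\eta_e\simeq\left(\frac{m_{e'}}{225\GeV}\right)^2,\qquad m_{e'}\simeq225\GeV\times\frac{v'}{8\times10^7\GeV}\ .
\end{equation}
Freeze-out occurs at $T_f\simeq m_{e'}/25$, well before the entropy production. However, $N_1$ increases the expansion rate by the factor $(1+bx)^{1/2}$, where $x=m_{e'}/T$ and $b=T_{\rm eq}/m_{e'}$. The inverse of the final yield is proportional to
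\begin{equation}
\int_{x_f}^\infty\frac{dx}{x^2(1+bx)^{1/2}}\ge\frac{2}{3x_f\,(1+bx_f)^{1/2}}\ ,
\end{equation}
where we used $1+bx\le(1+bx_f)\,x/x_f$. The usual value of the integral is $1/x_f$. After dilution, the $e'$ fraction of dark matter therefore satisfies
\begin{equation}
\label{eq:fe}
f_e\lesssim\frac32\left(1+\frac{T_{\rm eq}}{T_f}\right)^{1/2}\frac{\eta_e}{D}\ .
\end{equation}
For $\xi=1$ and $T_R=12\MeV$, this stays below about $1\%$ up to $v'=2\times10^8\GeV$.

Mirror muons do not add to this, because they decay before $e'$ freezes out. Their width is $\beta\,G_F'^2m_{\mu'}^5/(192\pi^3)$, which gives
\begin{equation}
\frac{\Gamma_{\mu'}}{H(T_f)}\simeq8\times10^2\,\beta\,\frac{10^8\GeV}{v'}\ .
\end{equation}
Here $\beta\simeq|U_\mu|^2(|U_e|^2+3)\gtrsim0.2$ when the hadronic channel is open. That channel can be closed only for $v'\lesssim10^7\GeV$, where $\beta=|U_\mu U_e|^2\gtrsim0.01$. The ratio is large in both cases.

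For the hadrons we rely on published estimates, which are good only to an order of magnitude. The stable baryon has an undiluted abundance $\eta_{\cal B}\sim(\mB/100\TeV)^2$~\cite{FIY}. For $\mB\lesssim5\TeV$, the mesons and the heavier flavors leave at most about $\max(1,\eta_e)$ before dilution~\cite{FIY,DHH19,DHH23}. Equation~(\ref{eq:fe}) applies to these relics with $\eta_e$ replaced by their abundance. The total charged fraction is then at most a few percent. The $\nu'$ produced in all these late decays make up less than about $10^{-6}$ of the total number. Late ${\cal B}'$ annihilation is checked against the CMB in Appendix~\ref{app:CMB}.

\subsection{Viable Region}

Let us collect the results. Consider
\begin{equation}
\label{eq:region}
f_a=10^3\text{--}10^4\GeV,\quad M_a\ge1\GeV,\quad 6\times10^6\GeV\lesssim v'\lesssim2\times10^8\GeV,\quad \mB\lesssim5\TeV .
\end{equation}
At any such point, set $\xi=1$ and $T_R=12\MeV$, and fix $y$ and $M_1$ by Eqs.~(\ref{eq:mass}), (\ref{eq:Omega}) and (\ref{eq:DM1}). Then $\nu'$ has the observed density and a mass between $10$ and about $110\keV$. The dark radiation obeys $\dN<0.03$, and the charged fraction is at most a few percent.

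These choices are not special. For other $\xi$, and for any $T_R$ up to $M_a/80$, the lower limit on $v'$ scales as $\xi^{-1}T_R^{-1/2}g_R^{-1/4}$. For comparison, the neutrino candidate of Ref.~\cite{FIY} that annihilates through $Z'$ is confined to $v'\lesssim2\times10^4\GeV$.

\begin{table}[t]
\caption{Examples with $\xi=1$, $R=2.5$ and $T_R=12\MeV$. The last two columns are the upper bounds in Eqs.~(\ref{eq:Neffbound}) and (\ref{eq:fe}).}
\label{tab}
\begin{tabular}{c|ccc|cccc|cc}
\hline\hline
 & $v'$ [GeV] & $f_a$ [TeV] & $M_a$ [GeV] & $m_{\nu'}$ [keV] & $y$ & $M_1$ [TeV] & $D$ & $\dN$ & $f_e$\\
\hline
A & $10^7$ & 3 & 5 & 15 & $1.5\times10^{-12}$ & 0.72 & 150 & 0.011 & $2.5\times10^{-4}$\\
B & $10^8$ & 3 & 5 & 69 & $6.9\times10^{-13}$ & 3.4 & 690 & 0.0014 & $4.4\times10^{-3}$\\
C & $10^9$ & 2.5 & 1.1 & 320 & $3.2\times10^{-13}$ & 16 & 3200 & 0.009 & 0.08\\
\hline\hline
\end{tabular}
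\end{table}

Table~\ref{tab} gives three examples. Points A and B lie inside Eq.~(\ref{eq:region}). Point C lies outside it and satisfies Eq.~(\ref{eq:minimal}), so it needs no additional colored fields to raise $\Lambda'$. Its charged fraction is close to the allowed value and is more sensitive to the hadronic estimates. We therefore regard C as plausible but not established.

We have not rederived the laboratory limits on the axion, for which see Refs.~\cite{FIY,Bdecay}. They do not interfere with the mechanism, since Eq.~(\ref{eq:Omega}) depends on neither $f_a$ nor $M_a$.

\section{Conclusions and Discussions}
\label{sec:concl}

We have shown that the visible heavy QCD axion model can have neutral dark matter with a massless mirror photon and a decay constant in the TeV range. The candidate is the lightest mirror neutrino, diluted by the decay of its own $\mathbb Z_2$ partner. Its abundance is given by Eq.~(\ref{eq:Omega}). Unlike the earlier thermal candidates with a massless $\gamma'$, it is consistent with both cluster mergers and $\dN<0.107$.

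The scenario has several consequences. The lightest ordinary neutrino has the tree-level mass $m_{\nu'}^2v^2/(v'^2M_1)$, which is $4\times10^{-15}$\,eV at point B. The sum of the neutrino masses must therefore take its minimal value, about $0.06$\,eV for the normal ordering or $0.10$\,eV for the inverted one. The dark matter is stable, so there is no X-ray line. The lower limit on $T_R$ relates its mass to the mirror electroweak scale,
\begin{equation}
m_{\nu'}\gtrsim66\keV\left(\frac{\xi v'}{10^8\GeV}\right)^{2/3}\left(\frac{2.5}{R}\right)^{1/3}.
\end{equation}
A cutoff in the matter power spectrum near the present limit would thus imply $\xi v'\lesssim10^7\GeV$. The collider signals of the axion, its radial partner and the extra quarks~\cite{FIY} are unchanged.

There are also costs. The observed density fixes one combination of $y$, $M_1$ and $v'$, and we have not explained its value. Some interaction must thermalize $N_1$ at high temperature. Finally, the baryon asymmetry is diluted by $D$ as well. According to the estimate in Appendix~\ref{app:UV}, thermal leptogenesis can compensate for this if $N_2$ and $N_3$ are degenerate at about the percent level.

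\appendix

\section{Entropy Production}
\label{app:entropy}

In this appendix $a$ is the scale factor. Let ${\cal N}$ be the initial comoving number of $N_1$, and let $S=(2\pi^2/45)\,g\,T^3a^3$. The decays give $T\,dS/dt=\Gamma M_1{\cal N}e^{-\Gamma t}$, which integrates to
\begin{equation}
\label{eq:S43}
S^{4/3}=S_i^{4/3}+\frac43\,\Gamma M_1{\cal N}\int_0^t\left(\frac{2\pi^2g}{45}\right)^{1/3}a\,e^{-\Gamma t'}dt'\ .
\end{equation}
For $S_f\gg S_i$, the solution together with the Friedmann equation is~\cite{ST}
\begin{equation}
\frac{S_f}{\cal N}=1.83\,g_R^{1/4}\,\frac{M_1}{(\sqrt{8\pi}\,\MPL\Gamma)^{1/2}}=1.42\,\frac{M_1}{T_R}\ .
\end{equation}
As a check, inserting pure matter domination into Eq.~(\ref{eq:S43}) gives $1.51$ in place of $1.42$. Equation~(\ref{eq:D}) follows from $S_i={\cal N}/Y_N$.

To derive Eq.~(\ref{eq:Sbound}), define $w=1-(S_i/S)^{4/3}$. If $w\le1/2$, then $S\le2^{3/4}S_i<1.7\,S_f/D$.

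If $w>1/2$ and $\Gamma t\ll1$, most of the radiation comes from the small fraction of $N_1$ that has decayed. The universe is then dominated by $N_1$, with $a\propto t^{2/3}$ and $M_1{\cal N}/a^3=4\MPL^2/(3t^2)$. The integral in Eq.~(\ref{eq:S43}) is dominated by its upper end, so we neglect the variation of $g$ and find
\begin{equation}
w\,S\,T=\frac45\,\Gamma t\,M_1{\cal N}\ .
\end{equation}
Dividing by $a^3$ and using Eq.~(\ref{eq:Gamma}), we obtain
\begin{equation}
\Gamma t=\frac{4}{15\,w}\,\frac{g_R}{g}\left(\frac{T_R}{T}\right)^4,\qquad
\frac{S}{S_f}=\frac{0.150}{w^2}\,\frac{g_R}{g}\left(\frac{T_R}{T}\right)^5.
\end{equation}
For $T\ge2T_R$, the first relation gives $\Gamma t\le1/30$, as assumed. Since $g\ge g_R$, the second gives $S/S_f\le0.6\,(T_R/T)^5$. This establishes Eq.~(\ref{eq:Sbound}). It also shows that $w$ reaches $1/2$ only at $T\lesssim(0.36D)^{1/5}T_R$, which is at most about $4T_R$ in our examples.

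\section{High Temperature History}
\label{app:UV}

Suppose that $(B-L)+(B'-L')$ is gauged. This symmetry is anomaly free and respects $\mathbb Z_2$. It is broken by $v_\Phi$, while $B'-L'$ remains as the global or discrete symmetry assumed in Ref.~\cite{FIY}. The gauge boson generates a current-current interaction of strength $1/(8v_\Phi^2)$, independent of the gauge coupling.\footnote{Planck suppressed couplings of $|\Phi|^2$ to $G\tilde G$ misalign the two $\theta$ angles by about $(v_\Phi/\MPL)^2\simeq2\times10^{-11}$ for $v_\Phi=10^{13}\GeV$, which is allowed. PQ breaking operators that contain $\Phi$ must be forbidden as described in the appendix of Ref.~\cite{FIY}.}

A pair of $N_1$ or $N_1'$ annihilates into a Weyl fermion of charge $q$ with $\sigma=q^2s/(768\pi v_\Phi^4)$. The quarks and leptons of the two sectors give $\sum q^2=26$. With a density $0.091\,T^3$ per helicity and $\langle s\,v_{\rm rel}\rangle=\frac83(3.15\,T)^2$, the rate is $0.026\,T^5/v_\Phi^4$. Comparing this with $H=5.1\,T^2/\MPL$, we find
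\begin{equation}
T_X\simeq10^{12}\GeV\left(\frac{v_\Phi}{10^{13}\GeV}\right)^{4/3}.
\end{equation}
Assumption (i) thus holds if the temperature once reached a few times $10^{12}\GeV$. Thermal leptogenesis with $M_{2,3}\simeq10^{13}\GeV$ requires this in any case.

Let $y_2$ be the smaller singular value of $Y$. The corresponding mirror neutrino has the mass $y_2v'$. For $y_2\gtrsim0.03$ it has at least six open three-body channels, so that
\begin{equation}
\left.\frac{\Gamma_2}{H}\right|_{T=y_2v'}\simeq\frac{6\,y_2^3\,\MPL}{1536\pi^3\times5\,v'}\simeq5\left(\frac{y_2}{0.043}\right)^3\frac{10^9\GeV}{v'}\ .
\end{equation}
Assumption (ii) therefore holds in all our examples if $y_2\gtrsim0.04$. The heaviest mirror neutrino decays faster.

We finally estimate the baryon asymmetry from leptogenesis~\cite{FY}. We take the normal ordering, $M_2\simeq M_3\simeq M=10^{13}\GeV$ and a splitting $\Delta M$. In the parametrization of Ref.~\cite{CI}, we choose the complex angle $\pi/4+i\theta$ with $\sinh2\theta=1$. The matrix $h=Y^\dagger Y$ then has
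\begin{equation}
h_{22}=h_{33}=\frac{M}{v^2}\,\frac{m_2+m_3}{\sqrt2}\ ,\qquad
\frac{|{\rm Im}\,h_{23}^2|}{h_{22}h_{33}}=\frac{m_3-m_2}{m_3+m_2}=0.71\ ,
\end{equation}
where $m_{2,3}$ are the light neutrino masses. This gives $y_2=0.043$ and widths $\Gamma_N=5.5\times10^{-4}M$.

For $\Gamma_N\ll\Delta M\ll M$, each $CP$ asymmetry is $\epsilon\simeq0.71\,\Gamma_N/(2\Delta M)$~\cite{resonant}. The strong washout fit of Ref.~\cite{BDP}, applied to the summed widths and rescaled to $g_X=240$, gives an efficiency $\kappa\simeq3\times10^{-3}$. Hence
\begin{equation}
\frac{n_B}{s}\simeq\frac{28}{79}\,\frac{2\,\epsilon\,\kappa\,Y_N}{D}\simeq\frac{7\times10^{-10}}{D}\,\frac{M}{\Delta M}\ .
\end{equation}
The observed value $8.7\times10^{-11}$ is reached for $\Delta M/M\sim8/D$, up to flavor effects of order one. Washout by $N_1$ is negligible because $\Gamma/H(M_1)\lesssim(T_R/M_1)^2$. No mirror asymmetry is generated, since $B'-L'$ is conserved.

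\section{Late Annihilation of Mirror Baryons}
\label{app:CMB}

A charged ${\cal B}'$ can annihilate into axions at recombination with a large Sommerfeld enhancement. The CMB limit used in Ref.~\cite{FIY} is
\begin{equation}
\label{eq:CMB}
\tfrac12f_{\cal B}^2\langle\sigma v\rangle\lesssim4\times10^{-25}\,{\rm cm^3/s}\times\frac{\mB}{100\GeV}\ ,
\end{equation}
where the baryon fraction is $f_{\cal B}\simeq1.5\,\eta_{\cal B}/D$ in our case. We estimate the left-hand side assuming that every annihilation ends in axions and that there is no plasma screening. Both assumptions overestimate the signal.

Coulomb scattering keeps ${\cal B}'$ at the temperature $T_e$ of $e'$. Compton scattering keeps $e'$ at $T'$ as long as the rate $14.7\,\alpha'^2T'^4/m_{e'}^3$ exceeds $H$. Let $\zeta=T'/T$ at late times. Equation~(\ref{eq:Neff}) with $S'/S_f\gtrsim2/(110\,D)$ gives $\zeta^3\gtrsim0.036/D$. Using $H\lesssim0.61\,(T'/\zeta)^2/\MPL$, kinetic decoupling occurs at $T'_{\rm kd}\lesssim26\,m_{e'}^{3/2}/(\zeta\MPL^{1/2})$. At recombination we then have
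\begin{equation}
T_e=\frac{T'^2}{T'_{\rm kd}}\gtrsim\frac{1.5\times10^{-13}\GeV}{D}\left(\frac{\rm GeV}{m_{e'}}\right)^{3/2}.
\end{equation}

For a baryon of charge $Z\le2$, we multiply the cross section $8\pi/\mB^2$ of Ref.~\cite{FIY} by the averaged Sommerfeld factor $2\pi Z^2\alpha'(\mB/\pi T_e)^{1/2}$. For $\xi=1$ and $T_R=12\MeV$, the ratio of the two sides of Eq.~(\ref{eq:CMB}) is then about
\begin{equation}
0.08\,Z^2\left(\frac{\mB}{5\TeV}\right)^{3/2}\left(\frac{10^8\GeV}{v'}\right)^{1/4}.
\end{equation}
This is below one throughout Eq.~(\ref{eq:region}), within the accuracy of the hadronic estimates.

\end{document}
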